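\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thrm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\init}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Maximal subsemigroups and the Group Problem\\ in abelian-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

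\begin{abstract}
When does a generating set of a group also generate it as a semigroup? An obvious obstruction is an action on the real line in which the generators all move a non-fixed point weakly to the right. We prove that this is the only obstruction in every finitely generated abelian-by-nilpotent group, and in particular in every finitely generated metabelian group. Equivalently, every maximal subsemigroup $M$ of such a group $G$ is a subgroup or satisfies $M\cup M^{-1}=G$. This is a discrete counterpart of Lawson's theorem on solvable Lie groups, and it identifies the geometric property decided by Dong's algorithm for the Group Problem.

We deduce a description of the maximal subsemigroups of finite extensions of these groups, and of finitely generated virtually solvable matrix groups over the algebraic numbers. In the latter case each one is a subgroup or the compression semigroup of an orthant in a monomial affine action. The main theorem fails for nilpotent-by-abelian groups.
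\end{abstract}

\section{Introduction}

\subsection{Semigroups that are groups}
For a non-empty subset $\mG$ of a group, write $\sg{\mG}$ for the semigroup and $\sg{\mG}_{grp}$ for the group that it generates. The \emph{Group Problem} of Choffrut and Karhum\"aki~\cite{CK} asks whether $\sg{\mG}=\sg{\mG}_{grp}$. It controls two related questions. The neutral element lies in $\sg{\mG}$ (the \emph{Identity Problem}) exactly when some non-empty subset of $\mG$ generates a group as a semigroup. A generator is invertible in $\sg{\mG}$ (the \emph{Inverse Problem}) exactly when it belongs to such a subset.

In $\Z^n$ the answer comes from linear programming duality: a generating set fails to generate $\Z^n$ as a semigroup if and only if it lies in a half-space. Lawson~\cite{Lawson} found the analogue for simply connected solvable Lie groups. There, every maximal subsemigroup $M$ with non-empty interior is \emph{total}, meaning that $M\cup M^{-1}$ is the whole group.

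For discrete solvable groups beyond the nilpotent ones, the progress has been algorithmic. Dong~\cite{Dong} proved that the Group Problem is decidable in finitely generated metabelian groups. Bodart and Dong~\cite{BD} proved the same for virtually solvable matrix groups over $\overline{\Q}$. These algorithms rest on a local-global principle for an auxiliary module of Laurent polynomials, built from the given finite set. They do not describe the maximal subsemigroups of the group itself, which are the obstructions common to all inputs. We give such a description here.

\subsection{Half-spaces and main results}
A \emph{half-space} of a group $G$ is a submonoid $H\neq G$ with $H\cup H^{-1}=G$. If $G$ is countable, the half-spaces are exactly the sets $\{g\mid g(0)\geq 0\}$, where $G$ acts on $\R$ by increasing homeomorphisms without fixing $0$.

A group is \emph{abelian-by-nilpotent} if it has an abelian normal subgroup with nilpotent quotient. This class, studied by Hall~\cite{Hall}, contains all metabelian groups and solvable groups of every derived length.

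\begin{thrm}\label{thm:main}
Let $G$ be a finitely generated abelian-by-nilpotent group. Let $\mG\subseteq G$ be a non-empty set, finite or not, with $\sg{\mG}_{grp}=G$. Then exactly one of the following holds:
\begin{enumerate}[nosep,label=(\roman*)]
\item $\sg{\mG}=G$;
\item $\mG$ is contained in a half-space of $G$.
\end{enumerate}
Consequently, every maximal subsemigroup of $G$ is a subgroup or a half-space.
\end{thrm}

Homomorphisms to $\R$ and affine actions on $\R$ do not account for all the half-spaces needed. In $\Z\wr\Z=\Z[X^{\pm}]\rtimes\Z$, the pairs $(y,a)$ for which $y$ is zero or has positive leading coefficient form a half-space that lies in none of the affine ones. No topology is present, so Lawson's hypothesis on the interior has no counterpart.

A finite extension may permute several lines. Suppose $G$ acts on a finite disjoint union $L_1\sqcup\dots\sqcup L_k$ of totally ordered sets, permuting them by order isomorphisms. Suppose $\Omega$ meets each $L_i$ in a non-empty proper upper set. If the monoid $\{g\mid g\Omega\subseteq\Omega\}$ is different from $G$, we call it an \emph{orthant}. For $k=1$ these are the half-spaces.

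\begin{thrm}\label{thm:orthant}
Let $G$ be a finitely generated group, and let $M$ be a maximal subsemigroup of $G$ that is not a subgroup.
\begin{enumerate}[nosep,label=(\alph*)]
\item If $G$ is virtually abelian-by-nilpotent, then $M$ is an orthant.
\item If $G$ is a virtually solvable matrix group over $\overline{\Q}$, for example a virtually polycyclic group, then $G$ has an affine action on some $\R^k$, whose linear parts are non-negative monomial matrices, such that
\[
M=\{g\in G\mid g(\R_{\geq0}^k)\subseteq\R_{\geq0}^k\}.
\]
\end{enumerate}
\end{thrm}

Theorems~\ref{thm:main} and~\ref{thm:orthant} cover all finitely generated groups in the classes treated in~\cite{Dong,BD}. Section~\ref{sec:ex} shows that Theorem~\ref{thm:main} fails for a group with a metabelian subgroup of index two. It also fails for a group of $3\times3$ triangular matrices over $\Z[X^{\pm}]$, which is nilpotent-by-abelian.

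Our results are structural. We do not obtain a new decision procedure or a complexity bound, and we do not determine which half-spaces are maximal.

\subsection{Related work}
For nilpotent groups, a subsemigroup that surjects onto the abelianization is the whole group. See Benjamini, Finucane and Tessera~\cite{BFT} for the finitely generated torsion-free case, \cite{BD} for finite rank, and Abels and Vinberg~\cite{AV} for a version in Lie groups. Actions of solvable groups on the line, including the non-affine ones, are studied by Plante~\cite{Plante} and by Brum, Matte Bon, Rivas and Triestino~\cite{BMRT}. Those papers start from an action, whereas our task is to produce one from a semigroup.

Let $A$ be an abelian normal subgroup of $G$ with nilpotent quotient $Q$. As in~\cite{Dong}, we view words as walks in $Q$. The essential case is that of a maximal submonoid $M$ that surjects onto $Q$, and its proof has three ingredients.
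\begin{enumerate}[noitemsep,leftmargin=*]
\item \emph{An exchange lemma.} A relation involving $a\in A$ and a relation involving $a^{-1}$ can be spliced into a relation involving neither. This makes $M\cap A$ total in $A$.
\item \emph{A passage to infinity.} The resulting order on $A$ need not be invariant under conjugation. We show that the cost of a round trip is nevertheless controlled on a submonoid that generates $Q$. Comparing sections of $G\to Q$ far out in that submonoid gives an exact action on a line.
\item \emph{Common positive multiples.} Both steps use that two non-zero elements of $\N[Q]$ have a non-zero common left multiple. This is obvious when $Q$ is abelian, so the metabelian case of Theorem~\ref{thm:main} is fully proved by the end of Section~\ref{sec:main}.
\end{enumerate}
The first two ingredients are the main new ideas. The third belongs to the study of extensions of partial orders; see~\cite{KK,BL} and~\cite[Problem~3.20]{BGKM}. We use it as a tool and prove it in Section~\ref{sec:ore}. That proof adapts the local-global scheme of Einsiedler, Mouat and Tuncel~\cite{EMT}, the geometric lemma of Bieri and Strebel~\cite{BS}, and the fixed ray argument of Margulis~\cite{Margulis} and Conze and Guivarc'h~\cite{CG}.

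\section{Preliminaries}

\subsection{Submonoids and ordered sets}
``Maximal'' always means maximal among proper subsemigroups or submonoids.

\begin{lem}\label{lem:max}
Let $G$ be a finitely generated group, and let $\mG\neq\emptyset$ satisfy $\sg{\mG}\neq G=\sg{\mG}_{grp}$. Then $\mG$ lies in a maximal submonoid of $G$, and this submonoid is not a group.
\end{lem}
\begin{proof}
The group $G$ is non-trivial, so a subsemigroup containing $G\setminus\{1\}$ also contains $1$. Hence $\sg{\mG}\cup\{1\}$ is proper. Since $G$ is finitely generated as a monoid, Zorn's lemma applies. A subgroup containing $\mG$ would equal $G$.
\end{proof}

A maximal subsemigroup that does not generate $G$ as a group equals the subgroup it generates. By Lemma~\ref{lem:max}, every other maximal subsemigroup is a maximal submonoid.

A half-space $H$ defines a left-invariant total preorder by $g\leq g'\iff g^{-1}g'\in H$. Thus $H=\{g\mid gx\geq x\}$ for an order-preserving action on a totally ordered set and a point $x$ not fixed by $G$. For countable $G$ the action can be realized on $\R$; see~\cite{DNR}. To construct a half-space it suffices to find an orbit that is bounded below.

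\begin{lem}\label{lem:bounded}
Let $G$ act on a totally preordered set $L$, preserving the preorder, and let $M\subseteq G$ be a submonoid. Suppose $\omega,\omega'\in L$ satisfy $m\omega\geq\omega'$ for all $m\in M$, and $g_0\omega<\omega'$ for some $g_0\in G$. Then $M$ lies in a half-space.
\end{lem}
\begin{proof}
Let $\Omega=\{\xi\mid \xi\geq m\omega\text{ for some }m\in M\}$ and $H=\{g\mid g\Omega\subseteq\Omega\}$. Then $M\subseteq H$. Any two upper sets of $L$ are nested, so $H\cup H^{-1}=G$. Finally $g_0\notin H$, because $\omega\in\Omega$ and $g_0\omega\notin\Omega$.
\end{proof}

\subsection{Group rings}
For a group $Q$, let $\R[Q]^+$ be the set of non-zero elements of the group ring with non-negative coefficients. Let $\N[Q]^+$ be its subset with integer coefficients. A \emph{character} is a homomorphism $\chi\colon Q\to\R$. For $f\neq0$, let $\deg_\chi f$ be the maximum of $\chi$ on $\supp f$, and let $\init_\chi f$ be the sum of the terms attaining it.

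An ideal $I$ of a ring has the \emph{Artin--Rees property} if for every left ideal $J$ there is $n$ with $J\cap I^n\subseteq IJ$. We use three classical facts.
\begin{enumerate}[nosep,label=(R\arabic*)]
\item If $Q$ is finitely generated nilpotent, then $\R[Q]$ is Noetherian~\cite{Hall}.
\item For such $Q$, the augmentation ideal of $\R[Q]$ has the Artin--Rees property~\cite[Chapter~11]{Passman}.
\item A ring generated by a Noetherian subring $\Lambda$ and an element $t$ with $t\Lambda=\Lambda t$ is Noetherian~\cite[Theorem~1.2.10]{MR}.
\end{enumerate}
For standard facts on nilpotent and polycyclic groups we refer to~\cite{Segal}.

\subsection{Loops}\label{sec:loops}
Let $A$ be an abelian normal subgroup of $G$, and write $g\mapsto\bar g$ for the projection to $Q=G/A$. Conjugation makes $A$ a left $\Z[Q]$-module. We write $A$ additively, except in products with other elements of $G$.

Fix a submonoid $M$. A \emph{loop} is a word $w=(m_1,\dots,m_k)$ over $M$ whose product $[w]$ lies in $A$. Its \emph{track} is the set of images in $Q$ of its prefixes, including the empty prefix. For $q\in Q$, the \emph{placed loop} $(q,w)$ has as its track the left translate by $q$ of the track of $w$. A finite family of placed loops is \emph{connected} if the intersection graph of their tracks is connected.

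\begin{lem}[Splicing]\label{lem:splice}
Let $(q_1,w_1),\dots,(q_n,w_n)$ be a connected family with $q_1=1$. Then there is a loop $w$ that contains all their letters, whose track is the union of their tracks, and with $[w]=\sum_i q_i\cdot[w_i]$.
\end{lem}
\begin{proof}
Order the family so that each track after the first meets an earlier one, and insert the loops one at a time. Suppose the loop constructed so far is $xy$ and the next placed loop is $(q,x'y')$, where $\bar x=q\bar x'$. Then $xy'x'y$ is a loop with the required track. Since $[y'x']=\bar x'^{-1}\cdot[x'y']$, its product is
\[
\bar x\cdot[y'x']+[xy]=q\cdot[x'y']+[xy].\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Subsection~\ref{sec:quot} treats submonoids that remain proper in the nilpotent quotient. Subsection~\ref{sec:mult} states the result on common multiples and uses it to extend orders on modules. Subsections~\ref{sec:exchange} and~\ref{sec:infinity} first order $A$ and then construct the action of $G$.

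\subsection{From a proper submonoid to a character}\label{sec:quot}
By a theorem of Rosenblatt~\cite{Rosenblatt}, a group $Q$ of subexponential growth is \emph{supramenable}. This means that for every non-empty $D\subseteq Q$ there is a left-invariant finitely additive measure $\mu\colon 2^Q\to[0,\infty]$ with $\mu(D)=1$. In particular, finitely generated nilpotent groups are supramenable.

\begin{prop}\label{prop:char}
Let $Q$ be a finitely generated supramenable group, and let $M\neq Q$ be a submonoid that generates $Q$ as a group. Then some non-zero character of $Q$ is non-negative on $M$.
\end{prop}
\begin{proof}
Choose a finite set $S\subseteq M$ generating $Q$ as a group, and put $D=\bigcup_{s\in S}(M\setminus sM)$. Some $s\in S$ is not invertible in $M$, so $1\in D$. Take $\mu$ with $\mu(D)=1$. For each $q\in Q$, the symmetric difference of $M$ and $qM$ is covered by finitely many translates of $D$. Hence
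\[
\chi(q)=\mu(M\setminus qM)-\mu(qM\setminus M)=\int(\mathbf 1_M-\mathbf 1_{qM})\,d\mu
\]
is finite, and invariance of $\mu$ makes $\chi$ a homomorphism. For $m\in M$ we have $mM\subseteq M$, so $\chi(m)\geq0$. Moreover $\sum_{s\in S}\chi(s)\geq\mu(D)=1$.
\end{proof}

\subsection{Common multiples and ordered modules}\label{sec:mult}
For the rest of this section $Q$ is finitely generated and nilpotent.

\begin{prop}\label{prop:ore}
For all $f,g\in\R[Q]^+$ there are $f',g'\in\R[Q]^+$ with $f'f=g'g$. If $f,g\in\N[Q]^+$, one can take $f',g'\in\N[Q]^+$.
\end{prop}

For abelian $Q$, take $f'=g$ and $g'=f$. The general case is proved in Section~\ref{sec:ore}. The next lemma is the usual argument for extending a partial order (cf.~\cite{KK}).

\begin{lem}\label{lem:extend}
Let $V$ be a $\Z[Q]$-module and $V_+\subseteq V$ a $Q$-invariant submonoid. Let $z\in V$ satisfy $-Pz\notin V_+$ for all $P\in\N[Q]^+$. Then there is a $Q$-invariant submonoid $T\supseteq V_+$ with $T\cup-T=V$ and $-z\notin T$.
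\end{lem}
\begin{proof}
The invariant submonoid $V_++\N[Q]z$ avoids $-z$. Enlarge it to an invariant submonoid $T$ that is maximal with this property. Suppose $v,-v\notin T$. Then
\[
-z=t+Pv=t'-Rv\qquad\text{for some }t,t'\in T\text{ and }P,R\in\N[Q]^+.
\]
Choose $P',R'\in\N[Q]^+$ with $P'P=R'R$. Then $-(P'+R')z=P't+R't'\in T$. After multiplying on the left by an element of $Q$, we get $-(1+S)z\in T$ with $S\in\N[Q]$. Adding $Sz\in T$ gives $-z\in T$, a contradiction.
\end{proof}

\subsection{From maximality to an order on $A$}\label{sec:exchange}
Let $A$ be an abelian normal subgroup of $G$ with $G/A=Q$.

\begin{lem}[Exchange]\label{lem:exchange}
Let $M\subseteq G$ be a submonoid, $m\in M$ and $a\in A$. If $m^{-1}$ lies in both $\sg{M\cup\{a\}}$ and $\sg{M\cup\{a^{-1}\}}$, then $m^{-1}\in M$.
\end{lem}
\begin{proof}
Suppose $m^{-1}\notin M$. After cyclic permutation, the hypotheses give relations
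\[
a u_1\,a u_2\cdots a u_k=1,\qquad a^{-1}v_1\,a^{-1}v_2\cdots a^{-1}v_l=1,
\]
with $k,l\geq1$ and $u_i,v_j\in M$, where some $u_i$ lies in $MmM$. Then $u=(u_1,\dots,u_k)$ and $v=(v_1,\dots,v_l)$ are loops. Their tracks are the supports of
\[
P=\sum_{i=1}^k\overline{u_1\cdots u_{i-1}},\qquad R=\sum_{j=1}^l\overline{v_1\cdots v_{j-1}},
\]
and the two relations say that $[u]=-Pa$ and $[v]=Ra$.

Choose $P',R'\in\N[Q]^+$ with $P'P=R'R$. Form a family of placed loops containing $(q,u)$ for each term $q$ of $P'$ and $(q,v)$ for each term $q$ of $R'$, counted with multiplicity. Take a connected component of this family, and let $P''$ and $R''$ be the corresponding subsums of $P'$ and $R'$. Different components have disjoint tracks. Comparing the coefficients of $P'P=R'R$ on the tracks of our component therefore gives $P''P=R''R$. In particular, both $P''$ and $R''$ are non-zero. After a left translation we may assume $1\in\supp P''$.

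Lemma~\ref{lem:splice} now gives a loop that contains every $u_i$ and has product
\[
P''[u]+R''[v]=(R''R-P''P)\,a=0.
\]
Thus $xmy=1$ for some $x,y\in M$. So $m^{-1}=yx\in M$, a contradiction.
\end{proof}

\begin{prop}\label{prop:total}
Let $M$ be a maximal submonoid of $G$ that is not a group, and let $C=M\cap A$. Then $C\cup-C=A$. If $MA=G$, then $C\neq A$.
\end{prop}
\begin{proof}
If neither $a$ nor $a^{-1}$ lies in $M$, then each of them generates $G$ together with $M$. By Lemma~\ref{lem:exchange}, every element of $M$ is then invertible in $M$, a contradiction. The second claim holds because $M\neq G$.
\end{proof}

\subsection{From an order on $A$ to an action of $G$}\label{sec:infinity}
Let $M$ be as in Proposition~\ref{prop:total}, with $MA=G$. Define a total preorder on $A$ by $a\leq a'\iff a'-a\in C$. We write $a>0$ if $-a\notin C$. Such elements exist, and they are closed under adding elements of $C$.

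Fix a finite symmetric generating set $S$ of $Q$. Since $M$ surjects onto $Q$, there is a loop $w$ whose track contains $S$. By appending a letter, we may assume that $e=[w]>0$. Inserting a letter $c\in C$ into $w$ at a prefix with image $s$ shows that
\begin{equation}\label{eq:coarse}
c\geq0\ \Longrightarrow\ e+s\cdot c\geq0\qquad(s\in S).
\end{equation}
So the preorder is invariant under each generator up to the error $e$. Write $G_q$ for the fibre of $G\to Q$ over $q$.

\begin{lem}\label{lem:section}
There is a submonoid $Q^+\subseteq Q$ with the following properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item Every finite intersection of left translates of $Q^+$ contains a left translate of $Q^+$.
\item For each $q\in Q^+$ there is $\omega_q\in M\cap G_q$ with $e^{-1}\omega_q\notin M$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the subgroup $B=\{b\in A\mid -ne\leq b\leq ne\text{ for some }n\in\N\}$. Let $s\in S$. Either $s\cdot e\leq e$, or $s\cdot e-e\geq0$. In the second case, \eqref{eq:coarse} for $s^{-1}$ gives $s^{-1}\cdot e\leq2e$. So some $t\in\{s,s^{-1}\}$ satisfies $t\cdot e\leq2e$. If $ne\pm b\geq0$, then \eqref{eq:coarse} for $t$ gives
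\[
\mp\,t\cdot b\leq e+n\,t\cdot e\leq(2n+1)e.
\]
Hence $t\cdot B\subseteq B$. Choose such a $t$ for every $s\in S$, and let $Q^+$ be the monoid they generate. It generates $Q$ as a group, and $q\cdot B\subseteq B$ for $q\in Q^+$.

(a) If $x,y\in Q^+$ had $xQ^+\cap yQ^+=\emptyset$, they would generate a free semigroup. This is impossible because $Q$ has polynomial growth. It follows that $Q^+(Q^+)^{-1}$ is a group, so it equals $Q$. Given $q_1,q_2\in Q$, write $q_1^{-1}q_2=xy^{-1}$ with $x,y\in Q^+$. Then $q_1xQ^+\subseteq q_1Q^+\cap q_2Q^+$.

(b) Write $q=t_1\cdots t_r$ in the chosen generators. The placed loops $(t_1\cdots t_i,w)$, for $0\leq i\leq r$, form a connected family. By Lemma~\ref{lem:splice}, some loop has $q$ in its track and has product $\sum_i t_1\cdots t_i\cdot e\in B$. So there are $x\in M\cap G_q$ and $y\in M$ with $xy\in B$. For large $n$ we have $e^{-n}xy\notin C$, and therefore $e^{-n}x\notin M$. Let $n\geq1$ be least with $e^{-n}x\notin M$, and put $\omega_q=e^{-(n-1)}x$.
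\end{proof}

\begin{prop}\label{prop:half}
The monoid $M$ lies in a half-space.
\end{prop}
\begin{proof}
Let $L=\prod_{q\in Q}G_q$ be the set of sections of $G\to Q$. The group $G$ acts on it by $(g\xi)_q=g\,\xi_{\bar g^{-1}q}$. Let $V$ be the group of all functions $Q\to A$, on which $Q$ acts by the shift $(p\cdot v)_q=v_{p^{-1}q}$. For $\xi,\eta\in L$, define $\eta-\xi\in V$ by $(\eta-\xi)_q=\xi_q^{-1}\eta_q$. Then
\begin{equation}\label{eq:torsor}
(\zeta-\eta)+(\eta-\xi)=\zeta-\xi,\qquad g\eta-g\xi=\bar g\cdot(\eta-\xi).
\end{equation}
Let $V_+$ consist of those $v\in V$ with $v_q\geq0$ for all $q$ in some left translate of $Q^+$. By Lemma~\ref{lem:section}(a), this is a $Q$-invariant submonoid.

Define $\omega\in L$ by Lemma~\ref{lem:section}(b) on $Q^+$, and by arbitrary elements of $M\cap G_q$ elsewhere. Put $\omega'=e^{-1}\omega$. Let $m\in M$ and $q\in Q^+$, and write $d=(m\omega-\omega')_q$. We have $\omega'_q=(m\omega)_q\,d^{-1}$, where $(m\omega)_q\in M$ and $\omega'_q\notin M$. Hence $d^{-1}\notin M$, that is,
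\begin{equation}\label{eq:strict}
(m\omega-\omega')_q>0\qquad(m\in M,\ q\in Q^+).
\end{equation}

Let $z=\omega-\omega'$ and $P\in\N[Q]^+$. By \eqref{eq:strict} with $m=1$, the function $Pz$ is strictly positive on $\bigcap_{p\in\supp P}pQ^+$. This set meets every left translate of $Q^+$, so $-Pz\notin V_+$. Let $T$ be given by Lemma~\ref{lem:extend}, and put $\xi\leq\eta\iff\eta-\xi\in T$. By \eqref{eq:torsor}, this is a $G$-invariant total preorder on $L$.

By \eqref{eq:strict} we have $m\omega\geq\omega'$ for all $m\in M$. Since $-z\notin T$, we have $\omega'<\omega$. Applying $e^{-1}$ gives $e^{-2}\omega<\omega'$. Lemma~\ref{lem:bounded} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two alternatives exclude each other because half-spaces are proper. Suppose $\sg{\mG}\neq G$, and take $M\supseteq\mG$ from Lemma~\ref{lem:max}. Let $A$ be an abelian normal subgroup with $Q=G/A$ nilpotent. If $MA\neq G$, apply Proposition~\ref{prop:char} to the image of $M$ in $Q$. This puts $M$ in a half-space $\{g\mid\chi(\bar g)\geq0\}$. If $MA=G$, apply Proposition~\ref{prop:half}. For the last assertion of the theorem, take $\mG$ to be the maximal subsemigroup itself.
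\end{proof}

\section{Common positive multiples in nilpotent groups}\label{sec:ore}

We prove Proposition~\ref{prop:ore}. The integer statement follows from the real one. Indeed, once the supports of $f'$ and $g'$ are fixed, $f'f=g'g$ is a homogeneous linear system with integer coefficients, and a positive real solution yields a positive integer one.

We argue by induction on the Hirsch length of $Q$. If $Q$ is finite, put $\nu=\sum_{q\in Q}q$. Then $\nu f$ and $\nu g$ are positive multiples of $\nu$, and we are done. So assume that $Q$ is infinite.

It suffices to treat the pair $(gf,fg)$ in place of $(f,g)$. We may therefore assume
\begin{equation}\label{eq:deg}
\deg_\chi f=\deg_\chi g\qquad\text{for every character }\chi.
\end{equation}
Consider the left $\R[Q]$-module
\[
\mS=\{(a,b)\in\R[Q]^2\mid af=bg\}.
\]
We need a non-zero element of $\mS$ with non-negative coefficients; both of its entries are then non-zero. We first find elements of $\mS$ that are positive locally.

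\subsection{Local solutions}

\begin{lem}\label{lem:finite}
Let $\xi\colon Q\to\R_{>0}$ be a homomorphism to the multiplicative group, extended linearly to $\R[Q]$. There is $(a,b)\in\mS$ with $\xi(a)>0$ and $\xi(b)>0$.
\end{lem}
\begin{proof}
The automorphism $q\mapsto\xi(q)q$ of $\R[Q]$ carries the ideal $I=\ker\xi$ to the augmentation ideal. So $I$ has the Artin--Rees property by (R2). Let $J=\R[Q]f+\R[Q]g$, and choose $n$ with $J\cap I^n\subseteq If+Ig$. Since $\xi(f)>0$, the element $f$ is invertible modulo $I^n$. Choose $a_0$ with $g-a_0f\in I^n$. Then $g-a_0f=cf-dg$ with $c,d\in I$, so $(a_0+c,1+d)\in\mS$. Finally $\xi(1+d)=1$ and $\xi(a_0+c)=\xi(g)/\xi(f)>0$.
\end{proof}

\begin{lem}\label{lem:inf}
For every character $\chi\neq0$ there is $(a,b)\in\mS$ with $\deg_\chi a=\deg_\chi b=0$ and $\init_\chi a,\init_\chi b\in\R[Q]^+$.
\end{lem}
\begin{proof}
Multiplying $f$ and $g$ on the right by the same group element does not change $\mS$. By \eqref{eq:deg} we may thus assume that both have degree $0$. The group $N=\ker\chi$ has smaller Hirsch length than $Q$. By induction, finitely many elements of $\R[N]^+$ have a common left multiple, with multipliers in $\R[N]^+$. The initial forms $f_0$ and $g_0$ of $f$ and $g$ lie in $\R[N]^+$.

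Let $t_1,\dots,t_r$ be the elements of $\supp f\cup\supp g$ on which $\chi$ is negative. Let $\Lambda$ be the ring generated by $\R[N]$ and the $t_i$, and let $I$ be its ideal generated by the $t_i$. Each $I^n$ is spanned by group elements, and $f-f_0,\,g-g_0\in I$.

The Rees ring $\bigoplus_{n\geq0}I^nX^n$ is generated over $\R[N]$ by the elements $t_i$ and $t_iX$. Since $Q/N$ is abelian, conjugation by $t_i$ preserves every coset of $N$. Adjoining these generators one at a time, (R1) and (R3) show that the Rees ring is Noetherian. For a left ideal $J$ of $\Lambda$, the left ideal $\bigoplus_n(J\cap I^n)X^n$ is therefore finitely generated. Hence $I$ has the Artin--Rees property in $\Lambda$.

For $n\geq1$ we construct $a_n,b_n\in\R[N]^++I$ such that
\[
w_n:=b_ng-a_nf\in I^n.
\]
Start with $a_1,b_1\in\R[N]^+$ satisfying $a_1f_0=b_1g_0$. Given $a_n$ and $b_n$, let $s\in\R[N]^+$ be a common left multiple of the elements $qf_0q^{-1}$ for $q\in\supp w_n$. Then $sq\in\R[N]\,qf_0$ for each such $q$, so $sw_n=cf_0$ with $c\in I^n$. Put $a_{n+1}=sa_n+c$ and $b_{n+1}=sb_n$. Then $w_{n+1}=c(f_0-f)\in I^{n+1}$.

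Every $w_n$ lies in $\Lambda f+\Lambda g$. For large $n$, the Artin--Rees property gives $w_n=c'f-d'g$ with $c',d'\in I$. The pair $(a_n+c',b_n+d')$ is as required.
\end{proof}

\subsection{A game on a nilpotent group}
Let $F_1,\dots,F_m$ be finite non-empty subsets of $Q$. A token stands at some $q\in Q$. In each move we choose an index $j$, an opponent chooses $s\in F_j$, and the token moves to $qs$. If we can force the token to visit a given set, then by K\H{o}nig's lemma we can do so with a finite tree of plays. The game is invariant under left translation.

\begin{lem}\label{lem:game}
Let $Q$ be any finitely generated nilpotent group. Suppose that every non-zero character is negative on all of some $F_j$. Then there is a finite set $D\subseteq Q$ that we can force the token to visit from every starting point.
\end{lem}
\begin{proof}
We use induction on the Hirsch length of $[Q,Q]$. If $[Q,Q]$ is finite, then $Q$ maps onto some $\Z^d$ with finite kernel, and it suffices to play in $\Z^d$. By compactness there is $\varepsilon>0$ such that each unit vector $v$ has an index $j$ with $v\cdot s\leq-\varepsilon$ for all $s\in F_j$. At the point $x$, choose the index belonging to $x/\|x\|$. Then $\|x+s\|^2\leq\|x\|^2-1$ whenever $\|x\|$ is large enough. So a large ball works.

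If $[Q,Q]$ is infinite, it contains an element $z$ of infinite order that is central in $Q$. As $z\in[Q,Q]$, the word length of $z^k$ is $o(|k|)$. Let $Z$ be the subgroup generated by $z$. By induction applied to $Q/Z$, there is a finite set $D_0\subseteq Q$ such that we can force a visit to $D_0Z$ from anywhere.

For a generator $x$ from a finite symmetric generating set, we can then force the token from any point of $D_0$ into $xD_0Z$. Only finitely many plays are involved, so there is a constant $K$ such that it arrives in $xD_0z^{i}$ with $|i|\leq K$. By left invariance and centrality of $z$, from $pD_0z^k$ we can reach $pxD_0z^{k'}$ with $|k'-k|\leq K$, for every $p\in Q$.

Now start in $D_0z^k$, and follow in this way a word of length $l=o(|k|)$ that represents $z^{-k}$. The token arrives in $D_0z^{k''}$ with $|k''|\leq Kl$. This is less than $|k|$ once $|k|$ exceeds some constant $k_0$. Hence $D=\bigcup_{|k|\leq k_0}D_0z^k$ works.
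\end{proof}

\subsection{From local solutions to a global one}
Suppose, for a contradiction, that $\mS$ has no non-zero element with non-negative coefficients. For a pair $h=(h_1,h_2)$ of real functions on $Q$, or on a subset containing the supports of $a$ and $b$, put
\[
h(a,b)=\sum_q\big(a_qh_1(q)+b_qh_2(q)\big),\qquad \hat h=h_1+h_2.
\]
For a finite set $W\subseteq Q$, let $\mS_W$ be the space of elements of $\mS$ supported in $W$. It meets the non-negative orthant only at $0$. By Stiemke's theorem of the alternative, some strictly positive pair $h^W$ on $W$ annihilates $\mS_W$.

Let $\chi\neq0$ and take $(a,b)$ from Lemma~\ref{lem:inf}. Let $E$ be the set of elements of $\supp a\cup\supp b$ on which $\chi$ is negative. It is non-empty by our assumption on $\mS$. Choose $p\in\supp\init_\chi a$ and $p'\in\supp\init_\chi b$, and put $F=p^{-1}E\cup p'^{-1}E$. Then $\chi$ is negative on $F$. All negative coefficients of $a$ and $b$ occur in $E$. So there is a constant $c$ such that
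\begin{equation}\label{eq:step}
\hat h(q)\leq c\sum_{s\in F}\hat h(qs)
\end{equation}
whenever $h\geq0$ annihilates $qp^{-1}(a,b)$ and $qp'^{-1}(a,b)$.

Characters close to $\chi$ are also negative on $F$. By compactness of the sphere of characters, finitely many such sets $F$ satisfy the hypothesis of Lemma~\ref{lem:game}. Let $D$ be the resulting finite set, and apply \eqref{eq:step} along a finite tree of plays starting at $q$. This gives a constant $c_q$ and a finite set $W_q\supseteq D\cup\{q\}$ such that
\begin{equation}\label{eq:harnack}
\hat h(q)\leq c_q\sum_{x\in D}\hat h(x)\qquad\text{whenever $h\geq0$ annihilates $\mS_{W_q}$.}
\end{equation}

Let $\mK$ be the cone of all non-negative pairs $h$ on $Q$ that annihilate $\mS$, with the topology of pointwise convergence. Normalize $h^W$ by $\sum_{x\in D}\hat h^W(x)=1$, and let $W$ exhaust $Q$. By \eqref{eq:harnack} a subsequence converges, so $\mK\neq\{0\}$. Also by \eqref{eq:harnack}, the same normalization cuts out a compact base of $\mK$. The group $Q$ acts on $\mK$ by left translation.

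We now find an invariant ray, following~\cite{Margulis,CG}. By compactness, $\mK$ contains a minimal non-zero closed invariant convex subcone $\mK'$. Let $Q'$ be the quotient of $Q$ that acts faithfully on $\mK'$. By the Schauder--Tychonoff theorem, each element of $Q'$ has an eigenvector in $\mK'$. By minimality, each central element acts on $\mK'$ as a positive scalar.

Let $y$ lie in the second centre of $Q'$, and let $yh=\lambda h$ with $0\neq h\in\mK'$. For $x\in Q'$, the central element $y^{-1}x^{-1}yx$ acts as a scalar $\mu$. Then $x^nh$ is an eigenvector of $y$ with eigenvalue $\lambda\mu^n$, for every $n\in\Z$. The eigenvalues of $y$ are bounded because the base is compact, so $\mu=1$. Hence $y$ is central. As $Q'$ is nilpotent, it is abelian, and so it acts by scalars.

A non-zero $h\in\mK'$ therefore has the form $h_i(q)=\xi(q)h_i(1)$ for a homomorphism $\xi\colon Q\to\R_{>0}$. For the pair $(a,b)$ of Lemma~\ref{lem:finite} we obtain
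\[
0=h(a,b)=\xi(a)h_1(1)+\xi(b)h_2(1)>0.
\]
This contradiction proves Proposition~\ref{prop:ore}.\qed

\section{Matrix groups and finite extensions}

\subsection{Triangular groups}
Over a number field, only affine actions are needed. The first step below is the reduction to the metabelian quotient of Bodart and Dong~\cite{BD}, for which we include a short argument.

\begin{prop}\label{prop:affine}
Let $G$ be a finitely generated group of triangular matrices over a number field. Let $M\neq G$ be a submonoid that generates $G$ as a group. Then $G$ acts on $\R$ by increasing affine maps, and there is a point $x$, not fixed by $G$, with $m(x)\geq x$ for all $m\in M$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a metabelian group.} The group $N=[G,G]$ is unitriangular. We claim that $M[N,N]\neq G$. Suppose otherwise.

Let $\mathfrak n$ be the finite-dimensional Lie algebra over $\Q$ generated by $\log N$, and let $\pi\colon N\to\mathfrak n/[\mathfrak n,\mathfrak n]$ be the homomorphism induced by $\log$. Then $\pi(M\cap N)=\pi(N)$. So there is a finite set $Y\subseteq M\cap N$ such that $\pi(Y)=-\pi(Y)$ spans $\mathfrak n/[\mathfrak n,\mathfrak n]$.

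For $m\in M\cap N$, the finitely generated group $\sg{Y\cup\{m\}}_{grp}$ has Mal'cev Lie algebra $\mathfrak n$. Each of its characters is therefore $\pi$ followed by a $\Q$-linear map, and such a character vanishes if it is non-negative on $Y$. By Proposition~\ref{prop:char}, the element $m$ is invertible in $M$. Thus $M\cap N$ is a group. Since $MN=G$, it follows that $M$ is a group, a contradiction.

We may now replace $G$ by $G/[N,N]$ and enlarge $M$ to a maximal submonoid. Put $A=N/[N,N]$, which has finite torsion-free rank. The quotient $Q=G/A$ is abelian. If $MA\neq G$, then Proposition~\ref{prop:char} gives an action by translations. So assume $MA=G$, and use the notation of Subsection~\ref{sec:infinity}.

\emph{Step 2: an affine action.} The totally ordered group $A/(C\cap-C)$ is non-trivial and of finite rank, so it has a largest proper convex subgroup. By H\"older's theorem there is a non-zero homomorphism $\varphi\colon A\to\R$ that is non-negative on $C$. If $\varphi(c)>0$ then $c\in C$, and \eqref{eq:coarse} applied to all positive multiples of $c$ gives $\varphi(s\cdot c)\geq0$ for $s\in S$. Hence $c\mapsto\varphi(s\cdot c)$ is a positive multiple of $\varphi$. So there is a homomorphism $\lambda\colon Q\to\R_{>0}$ with $\varphi(q\cdot c)=\lambda(q)\varphi(c)$.

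If $\lambda$ is trivial, then $G/\ker\varphi$ is nilpotent. The image of $M$ in it is proper, because $\varphi\geq0$ on $M\cap A$. So Proposition~\ref{prop:char} applies again.

If $\lambda$ is non-trivial, then $H^2(Q,\R_\lambda)=0$, since $Q$ is abelian. Thus $\varphi$ extends to a crossed homomorphism on $G$. Equivalently, $G$ acts affinely on $\R$ with slopes $\lambda$, and each $c\in A$ acts as translation by $\varphi(c)$. In particular, $G$ fixes no point.

\emph{Step 3: the base point.} For $g$ with slope different from $1$, let $x_g$ be its fixed point. Choose $t,t'\in M$ with $\lambda(\bar t)<1$ and $tt'\in A$. We claim that $x_k\geq x_{t'}$ for every contracting $k\in M$.

Suppose $x_k<x_{t'}$. Choose $k'\in M$ with $kk'\in A$, and fix $n$ with $k^n(x_t)<x_{t'}$. For every $l$, the element $t'^{\,l}k^nt^lk'^{\,n}$ lies in $C$, so it sends $0$ to a non-negative number. But as $l\to\infty$ we have $k^nt^lk'^{\,n}(0)\to k^n(x_t)$, so the image of $0$ tends to $-\infty$. This proves the claim.

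Let $x$ be the infimum of the points $x_k$ over all contracting $k\in M$. For $m\in M$, the elements $mk^n$ are contracting for large $n$, and their fixed points tend to $m(x_k)$. So $m(x_k)\geq x$ for all such $k$, and hence $m(x)\geq x$.
\end{proof}

\subsection{Inducing the action}

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
Choose a normal subgroup $G_0$ of finite index. In case (a) take it abelian-by-nilpotent. In case (b) take it triangularizable over a number field, which is possible by the Lie--Kolchin--Mal'cev theorem and finite generation. (Virtually polycyclic groups fall under (b) because they embed in some $\mathsf{GL}(n,\Z)$.)

The monoid $M$ generates $G$ as a group, so it surjects onto the finite group $G/G_0$. Hence $M_0=M\cap G_0$ is proper in $G_0$. We check that $M_0$ generates $G_0$ as a group. By Schreier's lemma, $G_0$ is generated by elements $rmr'^{-1}\in G_0$ with $r,m,r'\in M$. Choose $y\in M$ with $r'y\in G_0$. Then $rmr'^{-1}=(rmy)(r'y)^{-1}\in M_0M_0^{-1}$.

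By Theorem~\ref{thm:main} or Proposition~\ref{prop:affine}, the group $G_0$ acts on a totally ordered set $L_1$, with a non-fixed point $x$ such that $mx\geq x$ for all $m\in M_0$. The induced $G$-set $G\times_{G_0}L_1$ is a disjoint union $L_1\sqcup\dots\sqcup L_k$ of totally ordered sets, permuted by order isomorphisms.

Let $\Omega$ be the upward closure of the orbit $Mx$. Then $M\Omega\subseteq\Omega$, and $\Omega\cap L_1=\{y\mid y\geq x\}$ is a proper subset of $L_1$. Since $M$ permutes the $L_i$ transitively, every $\Omega\cap L_i$ is non-empty and proper. Some element of $G_0$ moves $x$ down, so $\{g\mid g\Omega\subseteq\Omega\}$ is an orthant. It contains $M$, and equals $M$ by maximality.

In case (b), each $L_i$ is an oriented affine line. Replace $\Omega$ by its closure, to which the same argument applies. Choose coordinates with $\Omega\cap L_i=[0,\infty)$. The action of $G$ on $L_1\times\dots\times L_k=\R^k$ then has the required form.
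\end{proof}

\section{Limits of the main theorem}\label{sec:ex}

Both examples use that an element of finite order acts trivially in every order-preserving action on a totally ordered set.

\begin{exmp}[Index two]
Let $\Delta$ be the infinite dihedral group generated by the involutions $\sigma(x,y)=(y,x)$ and $\tau(x,y)=(2y,x/2)$. Let $G=\Z[1/2]^2\rtimes\Delta$. This group is finitely generated and has a metabelian subgroup of index two. The elements whose translation part has non-negative coordinates form a proper submonoid that generates $G$ as a group.

On the other hand, $\sigma\tau-1=\operatorname{diag}(-1/2,1)$ is invertible on $\Z[1/2]^2$. So $G$ is the normal closure of $\sigma$ and $\tau$, and it has no half-space at all. Thus several lines are needed in Theorem~\ref{thm:orthant}.
\end{exmp}

\begin{exmp}[Nilpotent-by-abelian]
Over $\Z[X^\pm]$, write
\[
(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad t=\operatorname{diag}(X,1,X^{-1}),\qquad u=\operatorname{diag}(1,-1,1).
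\]
Put $\alpha=(1,0,X)$, $\beta=(0,1,X)$, $\mG=\{t,t^{-1},u,\alpha,\beta\}$ and $G=\sg{\mG}_{grp}$. The group $[G,G]$ is nilpotent of class at most two.

A word over $\mG$ with trivial diagonal equals a product of elements $(\pm X^n,0,X^{2n+1})$ and $(0,\pm X^n,X^{2n+1})$, one for each occurrence of $\alpha$ or $\beta$. Suppose there is at least one, and let $n$ be the largest index that occurs. The upper right entry of the product has a positive coefficient at $X^{2n+1}$, because the cross terms have degree at most $2n$. So $\alpha$ is not invertible in $\sg{\mG}$.

Now let $G$ act on a totally ordered set, preserving the order. The kernel contains $u$. It therefore contains $\alpha(u\alpha u)^{-1}=(2,0,0)$, and likewise $(0,2,0)$. Conjugating by $t$ and taking a commutator shows that it contains $(0,0,4X)$. Hence it contains $\alpha^4$ and $\beta^4$, and so $\alpha$ and $\beta$. A point moved weakly upwards by both $t$ and $t^{-1}$ is then fixed by $G$. So $\mG$ lies in no half-space, although $\sg{\mG}\neq G$.
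\end{exmp}

\end{document}
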